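\documentclass[10pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bs}{\mathbf S}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\Re}{\operatorname{Re}}
\def\subl#1{\subsection{}\label{#1}}

\title{Odd cohomology of current algebras and a conjecture of Feigin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Feigin conjectured that the cohomology of the current algebra of a smooth
affine variety is generated by classes coming from cyclic homology. We show
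that for $\lie{sl}_2$ this is false on every smooth affine variety of
dimension at least four, and that it fails in infinitely many degrees. For
affine space of dimension $n\ge 4$ we find that the odd part of the relative
cohomology, which should vanish according to the conjecture, has the same
order of logarithmic growth as the entire cochain complex. We also prove that
the degrees of the generators of the cohomology ring admit no bound
independent of~$n$.
\end{abstract}
\maketitle

\section*{Introduction}
This paper is concerned with the cohomology of current algebras in several
variables. Given a simple complex Lie algebra $\lie g$ and a commutative
algebra $A$, the space $\lie g\otimes A$ is a Lie algebra under the pointwise
bracket. For $A=\bc[t]$ its cohomology is known from the work of Garland and
Lepowsky~\cite{GL}. For matrices of infinite size and any $A$, the theorem of
Loday--Quillen and Tsygan (cf.~\cite{LQ,Ts}) says that the homology is
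freely generated by the cyclic homology of $A$. Cyclic homology also provides
cohomology classes of $\lie g\otimes A$, one family for each exponent of
$\lie g$, and Feigin~\cite{F} conjectured that these generate the cohomology
ring whenever $A$ is smooth. For curves this is a theorem of Fishel,
Grojnowski and Teleman~\cite{FGT}. An account of the conjecture is given by
Teleman in~\cite{Te}, where it is recorded as open and where the example
$\lie{sl}_2\otimes\bc[x,y]/(xy)$ is used to show that smoothness is needed.
The cohomology for another singular algebra,
$\lie{sl}_2\otimes\bc[x,y]/(y^2)$, was recently determined by Khan~\cite{Kh}.

We show that the conjecture is false for the smallest simple Lie algebra.
When $\lie g=\lie{sl}_2$ and $A$ is a polynomial ring, it predicts that the
relative cohomology $H^*(\lie g\otimes A,\lie g)$ is generated in degree two,
and so has no odd part. In Section~1 we see that an odd class for the
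polynomial ring in $n$ variables gives a counterexample on every smooth
affine variety of dimension at least $n$. The remaining sections produce such
classes for all $n\ge4$ in two independent ways. Neither of them applies in
dimensions two and three, and we do not settle those cases.

In Section~2 we regard the cohomology as a functor of the space of variables.
This allows us to trade $n$ commuting variables for three anticommuting ones
and to compute the multiplicity of the cube of the determinant in the Euler
characteristic. It is negative precisely when $n\ge 4$. We deduce also that
the conjecture cannot be repaired by adding generators whose degrees are
bounded independently of $A$. Current superalgebras have been studied
intensively in gauge theory, following~\cite{CY}, and this is the earlier work
closest to ours. Chang and Lin~\cite{CL} discovered by a computer calculation a
class for $\lie{sl}_2$, in two even and three odd variables, which does not come
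from matrices of infinite size. A formula for it involving only the odd
variables was found in~\cite{CKLP}, and the Euler characteristic in three odd
variables, together with an infinite family of such classes, was obtained
in~\cite{CKLLP}. The series which we compute in~\ref{Odd30} is the
$SL_3$-invariant part of that Euler characteristic. Thus the bare existence of
an odd class could also be extracted from these papers by means of
Lemma~\ref{Odd10}, although we are not aware that this consequence has been
noticed.

For a fixed polynomial ring, the method of Section~2 sees only a
finite-dimensional piece of the cohomology. In Section~3 we show that the odd
cohomology is in fact very large and occurs in infinitely many degrees. This is
done by comparing the graded Euler characteristic at a real and at a complex
point of the same absolute value. The idea of using complex parameters to
avoid cancellations in an Euler characteristic is borrowed from the study of
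the superconformal index (see for example~\cite{CKKN}).

\section{Feigin's conjecture for $\lie{sl}_2$}
In this section we formulate the conjecture and our main result, and reduce
the latter to a statement about polynomial rings. We work over the field $\bc$
of complex numbers. Throughout the paper $\lie g=\lie{sl}_2$ and
$(\cdot,\cdot)$ is its Killing form.

\subl{Con10}
Let $A$ be the coordinate ring of a smooth connected affine variety. Since the
only exponent of $\lie g$ is $1$, the part of the cyclic homology of $A$ which
enters the conjecture consists of the spaces $HC_1^{(1)}(A)=\Omega^1_A/dA$ and
$HC_2^{(1)}(A)=H^0_{dR}(A)=\bc$ (cf.~\cite{Te}). A linear functional $\tau$ on
the first one defines the $2$-cocycle
$$
\omega_\tau(x\otimes a,y\otimes b)=(x,y)\,\tau(a\,db),\qquad
x,y\in\lie g,\ a,b\in A.
$$
The second one gives the class $\gamma\in H^3(\lie g\otimes A)$ which is the
pull-back of a generator of $H^3(\lie g)$ under evaluation at any point of the
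variety. The conjecture asserts that $\gamma$ and the $\omega_\tau$ generate
$H^*(\lie g\otimes A)$. As the cohomology is the full dual of the homology, one
should allow infinite sums here. Accordingly, let
$$
K_k(A)\subset H_k(\lie g\otimes A)
$$
be the space of homology classes on which all products of $\gamma$ and the
$\omega_\tau$ vanish. Then the conjecture says that $K_k(A)=0$ for all $k$.
Our main result is the following.
\begin{thm}
If $\dim A\ge4$, then $K_k(A)\ne0$ for infinitely many odd $k$.
\end{thm}
\noindent
The proof is completed in~\ref{Gr50}.

\subl{Con20}
Let $P=\bc[x_1,\dots,x_n]$ and let $\lie m$ be the ideal generated by the
variables. The Lie algebra $\lie g\otimes\lie m$ is graded by the degree of
polynomials. We refer to this grading, and to those induced by it, as the
weight, and we reserve the word degree for the cohomological degree. Let
$C^{k,w}(n)$ be the space of $\lie g$-invariant linear functionals on the
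component of weight $w$ of $\bigwedge^k(\lie g\otimes\lie m)$. It is
finite-dimensional and is zero for $k>w$. The sum $C(n)$ of these spaces is a
differential graded algebra under the Chevalley--Eilenberg differential
$\partial$, and we write
$$
H(n)=\bigoplus_{k\ge0}H^k(n),\qquad H^k(n)=\bigoplus_{w\ge0}H^{k,w}(n)
$$
for its cohomology. The group $GL_n$ acts on $H(n)$ by linear changes of
variables.

Since $\lie g\otimes P=\lie g\ltimes(\lie g\otimes\lie m)$, an invariant
cocycle on $\lie g\otimes\lie m$ extends to a cocycle on $\lie g\otimes P$
which vanishes whenever one of its arguments is in $\lie g$. In this way
$H^{k,w}(n)$ is identified with the component of weight $w$ of the relative
cohomology $H^k(\lie g\otimes P,\lie g)$.

\subl{Con30}
The next result allows us to pass from affine space to an arbitrary smooth
variety.
\begin{prop}
Suppose that $\dim A\ge n$ and that $H^k(n)\ne0$ for some odd $k$. Then
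$K_k(A)\ne0$.
\end{prop}
\begin{proof}
Choose $w$ with $H^{k,w}(n)\ne0$. Since $\lie g$ acts semisimply on
$\bigwedge(\lie g\otimes\lie m)$, there exist a cocycle $\alpha\in C^{k,w}(n)$
and a cycle $c\in\bigwedge^k(\lie g\otimes\lie m)$ with $\alpha(c)\ne0$. For
reasons of weight, the extension of $\alpha$ to $\lie g\otimes P$ is pulled
back from a cocycle $\bar\alpha$ on $\lie g\otimes P/\lie m^{w+1}$.

Let $\lie p$ be a maximal ideal of $A$ and let $a_1,\dots,a_r\in\lie p$,
$r\ge n$, project to a basis of $\lie p/\lie p^2$. The completion of $A$ at
$\lie p$ is the ring of power series in the $a_i$. Hence there are
homomorphisms of algebras
$$
\iota:P\to A,\qquad \pi:A\to P/\lie m^{w+1},
$$
such that $\iota(x_i)=a_i$ and $\pi\circ\iota$ is the canonical projection. The
cocycle $\pi^*\bar\alpha$ takes the value $\alpha(c)$ on the cycle $\iota_*c$,
and so the class of $\iota_*c$ in $H_k(\lie g\otimes A)$ is non-zero.

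A product of the $\omega_\tau$ has even degree and therefore vanishes on this
class. If we represent $\gamma$ by evaluation at $\lie p$, then its
restriction to $\lie g\otimes\lie p$ is zero. Since
$\iota(\lie m)\subset\lie p$, any product involving $\gamma$ vanishes on
$\iota_*c$ as well.
\end{proof}

\section{Passage to odd variables}
In this section we study one isotypic component of the $GL_n$-module $H(n)$.
It turns out that these components, taken for all $n$ together, can be read
off from a single finite-dimensional Lie superalgebra.

\subl{Odd0}
Given a partition $\lambda$, let $\lambda'$ be its transpose and $\bs_\lambda$
the corresponding Schur functor. Denote by $m_k(n)$ the multiplicity in
$H^{k,3n}(n)$ of the one-dimensional module
$\bs_{(3^n)}((\bc^n)^*)=(\bigwedge^n(\bc^n)^*)^{\otimes3}$, and set
$m_k(0)=\delta_{k,0}$.
\begin{thm}\leavevmode
\begin{enumerate}
\item We have
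$$
\sum_{n,k\ge0}(-1)^km_k(n)\,u^n=1-\frac{u^4(1+u+u^2)}{1-u^2}.
$$
In particular, for every $n\ge4$ there is an odd $k$ with $H^{k,3n}(n)\ne0$.
\item There are infinitely many $k$ such that the algebra $H(3k)$ is not
generated by its elements of degree less than $k$.
\end{enumerate}
\end{thm}
\noindent
The proof occupies the rest of the section. Note that part~(i) and
Proposition~\ref{Con30} already disprove the conjecture whenever $\dim A\ge4$.

\subl{Odd10}
Let $V$ be a finite-dimensional vector superspace and let $S^+(V)$ be the
augmentation ideal of the free supercommutative algebra on $V$. The cochain
algebra of the Lie superalgebra $\lie g\otimes S^+(V)$ is the free
supercommutative algebra on its graded dual, taken with the opposite parity.
Let $C(V)$ be its subalgebra of $\lie g$-invariants and let $H(V)$ be the
cohomology of $C(V)$. If $V=\bc^n$ is even, we recover $C(n)$ and $H(n)$. Set
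$$
Q^k(V)=H^k(V)\Big/\sum_{0<i<k}H^i(V)H^{k-i}(V),\qquad k>0.
$$
The following is an instance of Schur--Weyl duality for superspaces
(cf.~\cite{BR}).
\begin{lem}
Let $F$ be one of the functors $H^k$, $Q^k$. There exist finite-dimensional
spaces $F_\lambda$, indexed by partitions, such that for every
finite-dimensional even space $U$ we have isomorphisms of $GL(U)$-modules
$$
F(U)\cong\bigoplus_\lambda F_\lambda\otimes\bs_\lambda(U^*),\qquad
F(\Pi U)\cong\bigoplus_\lambda F_\lambda\otimes\bs_{\lambda'}(U^*).
$$
Here $\Pi U$ is $U$ regarded as an odd space, and the summands indexed by
$\lambda$ have weight $|\lambda|$.
\end{lem}
\begin{proof}
The component $C^{k,w}(V)$ is obtained from $(V^*)^{\otimes w}$ by tensoring
with fixed spaces and taking direct sums and invariants of groups of
permutations. Thus
$$
C^{k,w}(V)=M^{k,w}\otimes_{\lie S_w}(V^*)^{\otimes w},
$$
where the symmetric group $\lie S_w$ acts on $(V^*)^{\otimes w}$ according to
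the rule of signs and $M^{k,w}$ is a finite-dimensional $\lie S_w$-module which
does not depend on $V$. (It is the part of $C^{k,w}(w)$ of weight one in each
variable.) The differential and the product are given by the same formulas
for all $V$, that is, they are induced by maps of modules
$$
M^{k,w}\to M^{k+1,w},\qquad
\Ind_{\lie S_w\times\lie S_{w'}}^{\lie S_{w+w'}}(M^{k,w}\otimes M^{k',w'})
\to M^{k+k',w+w'}.
$$
The functor $M\mapsto M\otimes_{\lie S_w}(V^*)^{\otimes w}$ is exact. Hence the
component of weight $w$ of $F(V)$ is its value on a subquotient of $M^{k,w}$
which is independent of $V$. Let $F_\lambda$ be the multiplicity space of the
simple module indexed by $\lambda$ in this subquotient. The first isomorphism
is then the definition of $\bs_\lambda$. Replacing $U$ by $\Pi U$ twists the
action on $(U^*)^{\otimes w}$ by the sign character, and this gives the second.
\end{proof}

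\subl{Odd20}
From now on let $U=\bc^3$ and $E=H(\Pi U)$. The module $\bs_{\lambda'}(U^*)$
has non-zero $SL(U)$-invariants only if $\lambda'=(n,n,n)$ for some $n$, that is
$\lambda=(3^n)$, and in this case it is one-dimensional. By
Lemma~\ref{Odd10},
\begin{equation}\label{mult}
m_k(n)=\dim\,(E^{k,3n})^{SL(U)}.
\end{equation}

Since $S^+(\Pi U)=U\oplus\bigwedge^2U\oplus\bigwedge^3U$, where the middle
summand is even and the other two are odd, we have
$$
C(\Pi U)=\Big(S\big((\lie g\otimes U)^*\big)\otimes
{\textstyle\bigwedge}\big((\lie g\otimes{\textstyle\bigwedge^2}U)^*\big)\otimes
S\big((\lie g\otimes{\textstyle\bigwedge^3}U)^*\big)\Big)^{\lie g}.
$$
We collect the generators of the three factors into $\lie g$-valued variables
$\phi_1,\phi_2,\phi_3$ (even, of weight one), $\psi_1,\psi_2,\psi_3$ (odd, of
weight two) and $f$ (even, of weight three). All of them have degree one. After
rescaling the $\psi_i$ and $f$ if necessary, the differential is given by
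\begin{equation}\label{diff}
\partial\phi_i=0,\qquad \partial\psi_i=[\phi_{i+1},\phi_{i+2}],\qquad
\partial f=\sum_{i=1}^3[\phi_i,\psi_i],
\end{equation}
where the indices are taken modulo $3$. Let $B$ be the algebra of
$SL(U)$-invariants in $\bc[\phi]\otimes\bigwedge[\psi]$. Since $SL(U)$ fixes
$f$, the algebra $E^{SL(U)}$ is the cohomology of
$$
D=(B\otimes\bc[f])^{\lie g}.
$$

\subl{Odd30}
\begin{proof}[Proof of Theorem~\ref{Odd0}\,{\rm(i)}]
A monomial of degree $k$ and weight $3n$ which contains $j$ factors $\psi$
and $l$ factors $f$ satisfies $3n-k=j+2l$. By~\eqref{mult}, the series
$$
I(u)=\sum_{n,k}(-1)^{k+n}m_k(n)\,u^n
$$
can therefore be computed from $D$ by counting an element of weight $3n$ and of
degree $j$ in $\psi$ with the coefficient $(-1)^ju^n$.

The Cauchy formulas give
$$
\bc[\phi]\cong\bigoplus_\lambda\bs_\lambda(\lie g)\otimes\bs_\lambda(U^*),
\qquad
{\textstyle\bigwedge}[\psi]\cong\bigoplus_\mu\bs_{\mu'}(\lie g)\otimes
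\bs_\mu({\textstyle\bigwedge^2}U^*),
$$
where $\lambda$ has at most three parts and $\mu$ runs over the twenty
partitions contained in the $3\times3$ square. As $\bigwedge^2U^*\cong U$ over
$SL(U)$, the product $\bs_\lambda(U^*)\otimes\bs_\mu(\bigwedge^2U^*)$ has an
invariant if and only if $\lambda=\mu+(s,s,s)$ with $s\ge-\mu_3$. The
invariant is then unique up to a scalar and has weight $3(|\mu|+s)$, and
$\bs_\lambda(\lie g)\cong\bs_\mu(\lie g)$ as $\lie g$-modules. Thus the
contribution of $B$, as a series with coefficients in the representation ring
of $\lie g$, is
$$
\frac1{1-u}\sum_{r=0}^6N_ru^r,\qquad
N_r=\sum_{\mu_1+\mu_2=r}(-1)^{|\mu|}\,\bs_\mu(\lie g)\,\bs_{\mu'}(\lie g).
$$

Let $v_j$ be the class of the simple $\lie g$-module of dimension $2j+1$. Since
$\lie g$ is self-dual, the class of $\bs_\mu(\lie g)$ depends only on the
unordered pair $\{\mu_1-\mu_2,\mu_2-\mu_3\}$. It is equal to $1$ for the pair
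$\{0,0\}$. For the pairs $\{1,0\}$, $\{2,0\}$, $\{1,1\}$, $\{3,0\}$, $\{2,1\}$
we label it by its dimension, and it is given respectively by
$$
[3]=v_1,\quad [6]=v_2+1,\quad [8]=v_2+v_1,\quad [10]=v_3+v_1,\quad
[15]=v_3+v_2+v_1.
$$
The Clebsch--Gordan formula yields
\begin{align*}
[3][3]&=v_2+v_1+1, & [15][3]&=v_4+2v_3+3v_2+2v_1+1,\\
[6][3]&=v_3+v_2+2v_1, & [8][8]&=v_4+3v_3+4v_2+4v_1+2,
\end{align*}
and we obtain the following table.
$$
\begin{array}{c|l|l|l}
r&\mu&\text{terms}&N_r\\ \hline
0&\emptyset&1&1\\
1&1&-[3][3]&-v_2-v_1-1\\
2&2,\ 11,\ 111&[6][3]+[3][6]-[10]&v_3+2v_2+3v_1\\
3&3,\ 21,\ 211&-[10]-[8][8]+[3][15]&-2v_3-v_2-3v_1-1\\
4&31,\ 311,\ 22,\ 221,\ 222&[15][3]-[6][6]+[6][6]-[3][15]+[10]&v_3+v_1\\
5&32,\ 321,\ 322&-[15][3]+[8][8]-[3][6]&1\\
6&33,\ 331,\ 332,\ 333&[10]-[6][3]+[3][3]-1&0
\end{array}
$$

By the theory of spherical harmonics, the graded multiplicity of $v_j$ in
$\bc[f]\cong S(\lie g)$ is $u^j/(1-u^2)$. Hence $(1-u)(1-u^2)I(u)$ is the
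result of substituting $u^j$ for $v_j$ in $\sum_rN_ru^r$, where $N_r$ is written
as in the last column. This gives
\begin{align*}
(1-u)(1-u^2)I(u)&=1-u-u^2+u^3-u^4+2u^5-2u^6+u^7\\
&=(1-u)\big(1-u^2-u^4(1-u+u^2)\big).
\end{align*}
The required formula follows on replacing $u$ by $-u$. The coefficient of
$u^n$ on its right hand side is negative for all $n\ge4$, and so $m_k(n)\ne0$
for some odd $k$.
\end{proof}

\subl{Odd40}
For the second part of the theorem we need some information on products.
\begin{lem}
Every homogeneous element of positive weight in $E^{SL(U)}$ is nilpotent.
\end{lem}
\begin{proof}
Write $\partial=\partial_0+\partial_1$, where the derivation $\partial_0$ acts
on the $\psi_i$ as in~\eqref{diff} and kills $f$ and the $\phi_i$. The algebra
$B$ is a finitely generated module over $\bc[\phi]^{SL(U)}=\bc[\delta]$, where
$\delta=(\phi_1,[\phi_2,\phi_3])$ is a multiple of the determinant of the three
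vectors $\phi_i$. We have
$$
3\delta=\partial_0\sum_{i=1}^3(\phi_i,\psi_i),\qquad
\sum_{i=1}^3(\phi_i,\psi_i)\in B.
$$
Hence the cohomology of $(B,\partial_0)$ is a finitely generated
$\bc[\delta]$-module on which $\delta$ acts by zero. It follows that there
exists $N$ such that $(B,\partial_0)$ is acyclic in all weights $\ge N$.

Let $D_\nu=(B_{\ge\nu}\otimes\bc[f])^{\lie g}$, where $B_{\ge\nu}$ is the sum
of the components of $B$ of weight at least $\nu$. Then
$D_\nu D_{\nu'}\subset D_{\nu+\nu'}$. Moreover, $\partial_0$ preserves the
weight of the first factor, while $\partial_1D_\nu\subset D_{\nu+3}$. Therefore
$D_\nu/D_{\nu+1}$ is acyclic for $\nu\ge N$. The filtration is finite in each
total weight, and so $D_N$ is acyclic.

Now let $\alpha\in D$ be a homogeneous cocycle of positive weight. Its part
which involves neither $\phi$ nor $\psi$ is of the form $c\,(f,f)^r$ with
$c\in\bc$ and $r\ge1$. Since $\partial_0$ raises the degree in $\phi$ by two, and
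$\partial_1$ raises the degrees in $\phi$ and in $\psi$ by one each, the part
of $\partial\alpha$ which is linear both in $\phi$ and in $\psi$ equals
$$
2rc\,(f,f)^{r-1}\sum_{i=1}^3(f,[\phi_i,\psi_i]).
$$
Thus $c=0$, that is $\alpha\in D_1$. Then $\alpha^N$ is a cocycle in $D_N$ and
hence a coboundary.
\end{proof}

\subl{Odd50}
\begin{proof}[Proof of Theorem~\ref{Odd0}\,{\rm(ii)}]
Suppose that the supercommutative algebra $E$ is finitely generated. Then it is
noetherian, and the ideal generated by the $SL(U)$-invariants of positive
weight is generated by finitely many homogeneous invariants. Applying the
Reynolds operator and using induction on the weight, we see that these generate
the algebra $E^{SL(U)}$. They are nilpotent by Lemma~\ref{Odd40}, and so
$E^{SL(U)}$ is finite-dimensional. This contradicts~\eqref{mult} and part~(i).

Each $E^k$ is finite-dimensional, so we conclude that $Q^k(\Pi U)\ne0$ for
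infinitely many $k$. The weights occurring in $E^k$ do not exceed $3k$. Hence
for such $k$ we have $Q^k_\lambda\ne0$ for some $\lambda$ with
$|\lambda|\le3k$. Then $\bs_\lambda((\bc^{3k})^*)\ne0$, and
$Q^k(\bc^{3k})\ne0$ by Lemma~\ref{Odd10}.
\end{proof}

\section{Growth of the odd cohomology}
In this section we fix $n\ge4$, estimate the size of the odd part of $H(n)$ and
deduce Theorem~\ref{Con10}. The results of Section~2 are not used. All implied
constants depend only on $n$.

\subl{Gr10}
Set
$$
h^+(q)=\sum_{k\text{ even}}\sum_w\dim H^{k,w}(n)\,q^w,\qquad
h^-(q)=\sum_{k\text{ odd}}\sum_w\dim H^{k,w}(n)\,q^w,
$$
and
$$
\kappa_n=3\cos^{n+1}\frac\pi{n+1}.
$$
Since $\log\cos x$ is concave and vanishes at $0$, the function
$x^{-1}\log\cos x$ is decreasing on $(0,\pi/2)$. Hence $\kappa_n$ increases
with $n$, and
\begin{equation}\label{kappa}
\kappa_n\ge\kappa_4=\frac{3(11+5\sqrt5)}{64}>1.
\end{equation}
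As usual, $\zeta$ denotes the Riemann zeta function.
\begin{thm}
As $b\to0^+$, we have
$$
\kappa_n+O(b)\le\frac{b^n\log h^-(e^{-b})}{\zeta(n+1)}\le3+O(b).
$$
\end{thm}
\noindent
We prove this in~\ref{Gr20}--\ref{Gr40}. The upper bound holds for the whole
exterior algebra of $\lie g\otimes\lie m$. Since $\kappa_n$ tends to $3$, the two
bounds become arbitrarily close for large $n$.

\subl{Gr20}
Let $M(q)=(1-q)^{-n}-1=\sum_{r\ge1}M_rq^r$ be the Hilbert series of $\lie m$.
For $|q|<1$ and real $\theta$, define
$$
L(q,\theta)=-\sum_{j\ge1}\frac{1+2\cos j\theta}{j}\,M(q^j),
$$
so that
$$
\exp L(q,\theta)=\prod_{r\ge1}
\big((1-q^r)(1-q^re^{i\theta})(1-q^re^{-i\theta})\big)^{M_r}.
$$
This is the graded supertrace on $\bigwedge(\lie g\otimes\lie m)$ of a rotation
of $\lie g$ through the angle $\theta$. For $0<q<1$ we have
\begin{equation}\label{upper}
h^+(q)+h^-(q)\le\prod_{r\ge1}(1+q^r)^{3M_r}\le\exp(-L(q,0)),
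\end{equation}
and in particular $h^\pm$ converge in the unit disc. By the Weyl integration
formula for $SO(3)$, the Euler characteristic $\chi=h^+-h^-$ is given by
\begin{equation}\label{weyl}
\chi(q)=\frac2\pi\int_0^\pi\sin^2(\theta/2)\exp L(q,\theta)\,d\theta.
\end{equation}
\begin{lem}
Let $\beta\ne0$ and $|\arg\beta|\le\pi/4$. Uniformly in $\beta$ and in
$\theta\in[0,\pi]$, we have
\begin{align*}
L(e^{-\beta},0)&=-3\zeta(n+1)\beta^{-n}+O(|\beta|^{1-n}),\\
L(e^{-\beta},\theta)-L(e^{-\beta},0)&=G(\theta)\beta^{-n}+
O(\theta^2|\beta|^{1-n}),
\end{align*}
where $G(\theta)=2\sum_{j\ge1}(1-\cos j\theta)j^{-n-1}$. Moreover,
$$
\frac{4\theta^2}{\pi^2}\le G(\theta)\le4\zeta(n+1),\qquad
\lim_{\theta\to0}\frac{G(\theta)}{\theta^2}=\zeta(n-1).
$$
\end{lem}
\begin{proof}
The estimate
$$
M(e^{-z})=z^{-n}+O(|z|^{1-n})
$$
holds in the whole sector $|\arg z|\le\pi/4$. Indeed, for $|z|\le1$ it follows
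from the Laurent expansion at $0$, while for $|z|\ge1$ the left hand side decays
exponentially and $|z|^{-n}\le|z|^{1-n}$. Apply it with $z=j\beta$. The error in
the first formula is bounded by a multiple of $|\beta|^{1-n}\sum_jj^{-n}$.
Since $0\le2(1-\cos j\theta)\le j^2\theta^2$, the error in the second is
bounded by a multiple of $\theta^2|\beta|^{1-n}\sum_jj^{2-n}$, and this sum
converges because $n\ge4$.

The lower bound for $G$ comes from the term $j=1$, and the upper bound is clear.
The limit may be taken term by term, by dominated convergence.
\end{proof}

\subl{Gr30}
We now compare two values of $\chi$ on the circle $|q|=e^{-b}$. For $b>0$ set
$$
\varphi=\frac\pi{n+1},\qquad \rho=\frac b{\cos\varphi},\qquad
\beta=\rho e^{i\varphi}.
$$
Then $\Re\beta=b$ and, since $n\varphi=\pi-\varphi$,
\begin{equation}\label{phase}
\beta^{-n}=-\rho^{-n}e^{i\varphi}.
\end{equation}
\begin{prop}
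As $b\to0^+$,
\begin{enumerate}
\item $\log\chi(e^{-b})\le\zeta(n+1)b^{-n}+O(b^{1-n})$,
\item $\log|\chi(e^{-\beta})|=\kappa_n\zeta(n+1)b^{-n}+O(b^{1-n})$.
\end{enumerate}
\end{prop}
\begin{proof}
For real $q$ the integrand in~\eqref{weyl} is non-negative, and
Lemma~\ref{Gr20} gives
$$
L(e^{-b},\theta)=(G(\theta)-3\zeta(n+1))b^{-n}+O(b^{1-n})
\le\zeta(n+1)b^{-n}+O(b^{1-n}).
$$
This proves~(i).

To prove~(ii), note first that by Lemma~\ref{Gr20} and~\eqref{phase},
\begin{equation}\label{peak}
\Re L(e^{-\beta},0)=3\zeta(n+1)\rho^{-n}\cos\varphi+O(\rho^{1-n})
=\kappa_n\zeta(n+1)b^{-n}+O(b^{1-n}).
\end{equation}
We have to check that this growth is not lost through cancellation in the
integral. Substituting $\theta=\rho^{n/2}s$ in~\eqref{weyl}, we get
$$
\chi(e^{-\beta})=\frac2\pi\,\rho^{3n/2}\exp L(e^{-\beta},0)\,J(\rho),\qquad
J(\rho)=\int_0^{\pi\rho^{-n/2}}\rho^{-n}\sin^2(\rho^{n/2}s/2)\,
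e^{R(\rho,s)}\,ds,
$$
where, again by Lemma~\ref{Gr20} and~\eqref{phase},
$$
R(\rho,s)=-e^{i\varphi}\rho^{-n}G(\rho^{n/2}s)+O(\rho s^2).
$$
For fixed $s$ this tends to $-as^2$ as $\rho\to0$, where
$a=e^{i\varphi}\zeta(n-1)$. For all sufficiently small $\rho$, the lower bound
for $G$ shows that
$$
\Re R(\rho,s)\le-\frac{2\cos\varphi}{\pi^2}\,s^2
$$
on the entire interval of integration. The other factor of the integrand is
at most $s^2/4$ and tends to $s^2/4$. By dominated convergence, and since
$\Re a>0$,
$$
\lim_{\rho\to0}J(\rho)=\frac14\int_0^\infty s^2e^{-as^2}\,ds
=\frac{\sqrt\pi}{16\,a^{3/2}}\ne0.
$$
Hence $\log|\chi(e^{-\beta})|=\Re L(e^{-\beta},0)+O(|\log b|)$, and~(ii) follows
from~\eqref{peak}.
\end{proof}

\subl{Gr40}
\begin{proof}[Proof of Theorem~\ref{Gr10}]
The series $h^\pm$ have non-negative coefficients and $|e^{-\beta}|=e^{-b}$.
Therefore
$$
|\chi(e^{-\beta})|\le h^+(e^{-b})+h^-(e^{-b})=\chi(e^{-b})+2h^-(e^{-b}).
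$$
By Proposition~\ref{Gr30} and~\eqref{kappa}, we have
$\chi(e^{-b})\le\frac12|\chi(e^{-\beta})|$ for all sufficiently small $b$. For
these $b$ it follows that $h^-(e^{-b})\ge\frac14|\chi(e^{-\beta})|$, and
Proposition~\ref{Gr30}(ii) gives the lower bound. The upper bound is a
consequence of~\eqref{upper} and Lemma~\ref{Gr20}.
\end{proof}
\begin{cor}
Let $n\ge4$.
\begin{enumerate}
\item We have $H^k(n)\ne0$ for infinitely many odd $k$.
\item For infinitely many $w$,
$$
\sum_{k\text{ odd}}\dim H^{k,w}(n)>\exp\big(\tfrac12w^{n/(n+1)}\big).
$$
\end{enumerate}
\end{cor}
\begin{proof}
For $0<q<1$, the Hilbert series of $\bigwedge^k(\lie g\otimes\lie m)$ is at most
$(3M(q))^k$. If the odd cohomology vanished in all degrees greater than $K$,
we would have $h^-(e^{-b})=O(b^{-nK})$, contrary to the theorem. This
proves~(i).

The difference $w^{n/(n+1)}-bw$ is negative for $w>b^{-n-1}$ and hence never
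exceeds $b^{-n}$. If~(ii) were false, we would get
$$
h^-(e^{-b})\le O(1)+\exp\big(\tfrac12b^{-n}\big)\sum_{w\ge0}e^{-bw/2}.
$$
This again contradicts the theorem, since $\kappa_n\zeta(n+1)>1$.
\end{proof}

\subl{Gr50}
\begin{proof}[Proof of Theorem~\ref{Con10}]
By Corollary~\ref{Gr40}, there are infinitely many odd $k$ with $H^k(4)\ne0$.
For each of them $K_k(A)\ne0$ by Proposition~\ref{Con30}.
\end{proof}
\begin{rem}
The restriction to at least four variables is needed in both of our arguments.
The coefficients of $u^2$ and $u^3$ in Theorem~\ref{Odd0}(i) are zero, while
$\kappa_2=3/8$ and $\kappa_3=3/4$. We do not know whether $H(2)$ and $H(3)$ are
generated in degree two.
\end{rem}

\end{document}
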